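# A short proof of the Ando–Matsuzawa theorem on Lie algebras of unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Matsuzawa proved that every strongly closed subgroup of the unitary group of a finite von Neumann algebra has a Lie algebra, which is a complete topological Lie algebra in the strong resolvent topology. We give a short proof in full generality from textbook facts. Splitting an operator into a part of small norm and a part of small rank shows that multiplication and inversion are continuous. This identifies the topology, the resolvent identity gives completeness, and the usual argument for matrix groups then applies.

## 1. The theorem

Let $M$ be a finite von Neumann algebra on a Hilbert space $H$. We assume neither separability nor countable decomposability. Let $\mathcal A$ be the set of closed, densely defined operators $A$ affiliated with $M$, meaning that $vAv^*=A$ for every unitary $v\in M'$.

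Murray and von Neumann [8] showed that $\mathcal A$ is a $*$-algebra when sums and products are replaced by their closures; see also [7]. This is needed to state the theorem, and the Appendix contains a proof. Outside the Appendix, all algebraic operations are those of $\mathcal A$.

Put $\operatorname{Re}A=(A+A^*)/2$ and $\operatorname{Im}A=(A-A^*)/(2i)$. The *strong resolvent topology* on $\mathcal A$ is the weakest topology making
$$A\mapsto(\operatorname{Re}A-i)^{-1},\qquad A\mapsto(\operatorname{Im}A-i)^{-1}$$
continuous into the strong operator topology. It is Hausdorff, since these two resolvents determine $A$.

For a strongly closed subgroup $G$ of the unitary group $U(M)$, define
$$\mathfrak g=\{A:\ A^*=-A,\ e^{tA}\in G\text{ for all }t\in\mathbb R\}.$$
If $A\in\mathfrak g$ and $v\in U(M')$, then $vAv^*$ and $A$ generate the same one-parameter group, so they are equal. Thus $\mathfrak g\subset\mathcal A$. Put $\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g$ and $[A,B]=AB-BA$.

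**Theorem** (Ando–Matsuzawa [1, Theorem 4.6]). *In the strong resolvent topology, $\mathfrak g$ is a complete topological real Lie algebra, and $\mathfrak g_{\mathbb C}$ is a complete topological Lie $*$-algebra.*

Completeness means that every Cauchy net for the additive uniformity converges.

### Previous work

Beltiţă [3] showed, using the measure topology, that $U(M)$ is a topological group with Lie algebra when $M$ has a faithful normal finite trace. The general theorem is proved in [1] and surveyed in [2]. For a recent application of this theory, see [4].

The proof in [1] is the only proof of the full statement that I know. After the construction of $\mathcal A$, it has four components:

1. Nelson's theorem [10] that, given a faithful normal tracial state, $\mathcal A$ is a complete topological $*$-algebra in the measure topology.
2. A comparison of the measure, strong resolvent and strong exponential topologies, using metrizability, almost everywhere convergent subsequences and convergence of spectral projections.
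3. A direct sum analysis that removes the countability assumption.
4. The Trotter–Kato product formula and Nelson's commutator formula for unbounded generators.

Nayak [9] later defined the measure topology using all normal tracial states and identified $\mathcal A$ with the completion of $M$. That result can replace component 1 and part of component 3.

### What is new

The contribution is the proof, which quotes none of these four components.

- The comparison of topologies is an immediate consequence of the continuity of inversion.
- Completeness is deduced from that of the unit ball of $M$ by the resolvent identity. No abstract completion has to be identified with an algebra of operators.
- The arguments work for nets and for non-faithful traces, so $M$ is never decomposed.
- The product formula follows from two scalar Taylor expansions, and no commutator formula is needed.

Several devices are borrowed. The functional $N$ below is the $K$-functional of the pair $(L_0,L_\infty)$ at $1$; see Huang and Sukochev [6]. All traces are used at once, as in [9]. The Stone–Weierstrass step is standard [11, §VIII.7], and much more general continuity results for operator functions are due to Tikhonov [13]. Section 4 follows the classical argument for matrix groups, which goes back to von Neumann; see [5, Chapters 2–3]. I claim no novelty for the individual properties of the measure topology proved along the way.

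## 2. Norm plus rank

We use the spectral theorem, the Stone–Weierstrass theorem, and the following textbook facts [11, 12].

**(F1)** If $A\in\mathcal A$ has polar decomposition $v|A|$, then $v\in M$ and $|A|\in\mathcal A$. Writing $s(A)$ for the projection onto $(\ker A)^\perp$, we have $s(A)=v^*v$ and $s(A^*)=vv^*$. Bounded Borel functions of a normal element of $\mathcal A$ lie in $M$.

**(F2)** A positive element of $M$ on which every normal tracial state vanishes is zero. Every such state $\tau$ satisfies $\tau(p\vee q)\le\tau(p)+\tau(q)$ for projections $p,q\in M$.

**(F3)** The unit ball of $M$ is strongly complete and compact in the weak operator topology. Normal states are weak-operator continuous on it.

From now on, $\tau$ denotes a normal tracial state, not necessarily faithful. Define the *rank* of $A\in\mathcal A$ by $r(A)=\tau(s(A))$. Then
$$r(A^*)=r(A),\qquad r(A+B)\le r(A)+r(B),\qquad r(AB)\le\min\{r(A),r(B)\}.\tag{1}$$
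The first relation follows from (F1). The second follows from $\ker(A+B)\supset\ker A\cap\ker B$ and (F2). The third follows from $\ker AB\supset\ker B$ and taking adjoints.

Define
$$N(A)=N_\tau(A)=\inf_{x\in M}\bigl(\|x\|+r(A-x)\bigr).$$
Taking $x=0$ shows that $N\le1$, and that the infimum may be restricted to contractions $x$.

**Lemma 1.** *Let $A,B\in\mathcal A$, let $a,b\in M$ be contractions, and let $\varepsilon>0$.*

(a) $N(A^*)=N(A)$, $\;N(A+B)\le N(A)+N(B)$, $\;N(aAb)\le N(A)$, *and $N\le\|\cdot\|$ on $M$.*

(b) $N(AB)\le N(A)+N(B)$.

(c) *If $A$ is invertible in $\mathcal A$, then* $N(A^{-1}-1)\le2N(A-1)$.

(d) $N(A)\le\varepsilon+\tau\bigl(1_{(\varepsilon,\infty)}(|A|)\bigr)$. *In particular, $N(A/k)\to0$ as $k\to\infty$.*

(e) $\tau(a^*a)\le N(a)\le\varepsilon+\varepsilon^{-2}\tau(a^*a)$.

*Proof.* (a) This is immediate from (1) and the corresponding properties of the norm.

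(b) For contractions $x,y\in M$ we have $\|xy\|\le\|x\|+\|y\|$ and
$$AB-xy=(A-x)B+x(B-y).$$
By (1), the right side has rank at most $r(A-x)+r(B-y)$. Take infima.

(c) Since $N\le1$, we may assume $N(A-1)<1/2$. The infimum defining $N(A-1)$ may then be restricted to $\|x\|\le1/2$. For such $x$, the element $y=(1+x)^{-1}-1$ of $M$ satisfies $\|y\|\le2\|x\|$ and
$$A^{-1}-1-y=-A^{-1}(A-1-x)(1+x)^{-1}.$$
The right side has rank at most $r(A-1-x)$. Take infima.

(d) Take $x=A\,1_{[0,\varepsilon]}(|A|)$. Applied to $A/k$, the inequality gives $N(A/k)\le\varepsilon+\tau(1_{(k\varepsilon,\infty)}(|A|))$. The last term tends to $0$ because $\tau$ is normal.

(e) The upper bound follows from (d), since $1_{(\varepsilon,\infty)}(|a|)\le\varepsilon^{-2}a^*a$. For the lower bound, let $x\in M$ be a contraction and put $p=s(a-x)$. Then $a(1-p)=x(1-p)$, so
$$\tau(a^*a)=\tau\bigl((1-p)x^*x(1-p)\bigr)+\tau(pa^*ap)\le\|x\|+r(a-x).\qquad\square$$

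## 3. The topology

Give $\mathcal A$ the topology defined by the pseudometrics $N_\tau(A-B)$, where $\tau$ ranges over all normal tracial states. Unqualified limits in $\mathcal A$ refer to this topology.

**Proposition 2.**

(i) *$\mathcal A$ is a topological $*$-algebra, and inversion is continuous on its invertible elements.*

(ii) *A norm-bounded net in $M$ tends to $0$ if and only if it tends to $0$ strongly.*

(iii) *The topology is the strong resolvent topology. In particular, it is Hausdorff.*

(iv) *$\mathcal A$ is complete.*

(v) *The map $A\mapsto e^A$ is continuous on the skew-adjoint elements of $\mathcal A$.*

*Proof.* (i) Addition, the involution and the inclusion $\mathbb C\to\mathcal A$ are continuous by Lemma 1(a). For multiplication, write
$$(A+D)(B+E)-AB=(A/k)(kE)+(kD)(B/k)+DE,\qquad k\in\mathbb N.$$
By Lemma 1(a,b), the value of $N$ on this element is at most
$$N(A/k)+N(B/k)+(k+1)\bigl(N(D)+N(E)\bigr).$$
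Choose $k$ large, using Lemma 1(d), and then let $D,E\to0$. This proves joint continuity of multiplication, and hence of scalar multiplication.

If $A_\alpha\to A$ and all these elements are invertible, then $A^{-1}A_\alpha\to1$. Lemma 1(c) gives $A_\alpha^{-1}A\to1$, so $A_\alpha^{-1}\to A^{-1}$.

(ii) We may assume that the net $(a_\alpha)$ consists of contractions. By Lemma 1(e), $a_\alpha\to0$ if and only if $\tau(a_\alpha^*a_\alpha)\to0$ for every $\tau$. By (F2) and (F3), this holds if and only if $0$ is the only weak-operator cluster point of $(a_\alpha^*a_\alpha)$. By compactness, that means $a_\alpha^*a_\alpha\to0$ weakly, or equivalently $a_\alpha\to0$ strongly.

(iii) For self-adjoint $X_\alpha,X\in\mathcal A$, part (i) gives
$$X_\alpha\to X\iff(X_\alpha-i)^{-1}\to(X-i)^{-1}.$$
The resolvents are contractions in $M$, so by (ii) the convergence on the right is strong convergence. Now apply this to real and imaginary parts.

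(iv) By Lemma 1(a), the real and imaginary parts of a Cauchy net are Cauchy. So it suffices to treat a Cauchy net $(X_\alpha)$ of self-adjoint elements. Put $T_\alpha=X_\alpha-i$ and $R_\alpha=T_\alpha^{-1}$. Then
$$R_\beta-R_\alpha=R_\alpha(X_\alpha-X_\beta)R_\beta,\qquad T_\alpha R_\beta-1=(X_\alpha-X_\beta)R_\beta.$$
Since the resolvents are contractions, $N$ is at most $N(X_\alpha-X_\beta)$ on both elements.

By the first bound, (ii) and (F3), the net $(R_\alpha)$ converges to some $R\in M$. Passing to the limit in $\beta$ in the second bound gives $N(T_\alpha R-1)\le\limsup_\beta N(X_\alpha-X_\beta)$. Hence
$$T_\alpha R\to1.$$

If $p$ is the projection onto $\ker R$, then $0=T_\alpha Rp\to p$, so $p=0$. In the polar decomposition $R=v|R|$, the operator $v$ is therefore an isometry, and it is unitary because $M$ is finite. Thus $R$ has the inverse $|R|^{-1}v^*$ in $\mathcal A$, and
$$X_\alpha=i+(T_\alpha R)R^{-1}\to i+R^{-1}.$$

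(v) For self-adjoint $X$ we have $e^{iX}=(X-i)f(X)$, where $f(t)=e^{it}/(t-i)$ lies in $C_0(\mathbb R)$. By Stone–Weierstrass, $f$ is a uniform limit of polynomials $f_k$ in $(t\pm i)^{-1}$. Each map $X\mapsto f_k(X)$ is continuous by (i), and
$$N(f(X)-f_k(X))\le\|f-f_k\|_\infty.$$
So $X\mapsto f(X)$ is continuous, and hence so is $X\mapsto e^{iX}$. $\square$

## 4. The Lie algebra

**Lemma 3.** *Let $A\in\mathcal A$ be skew-adjoint.*

(a) *We have $n(e^{A/n}-1)\to A$. In particular, $e^{A/n}\to1$.*

(b) *If $u_n\in U(M)$ and $n(u_n-1)\to A$, then $u_n^n\to e^A$.*

*Proof.* On the unit circle, take $\log$ with values in $i(-\pi,\pi]$. There are bounded Borel functions $\varphi$ and $\psi$ such that
$$e^z-1=z+z^2\varphi(z)\quad(z\in i\mathbb R),\qquad \log z=(z-1)+(z-1)^2\psi(z)\quad(|z|=1).$$
By Lemma 1(a), a null sequence in $\mathcal A$ stays null when multiplied by a norm-bounded sequence in $M$. Hence
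$$n(e^{A/n}-1)=A+\tfrac1nA^2\varphi(A/n)\to A,$$
which proves (a).

For (b), put $D_n=n(u_n-1)$. Since $D_n^2\to A^2$, we have in the same way
$$n\log u_n=D_n+\tfrac1nD_n^2\psi(u_n)\to A.$$
The operators $n\log u_n$ are skew-adjoint, so Proposition 2(v) gives $u_n^n=e^{n\log u_n}\to e^A$. $\square$

**Proof of the Theorem.** By Proposition 2(iii), we are working in the strong resolvent topology. By Proposition 2(ii), $G$ is closed in $U(M)$ for this topology.

*Closedness.* The skew-adjoint elements form a closed subset of $\mathcal A$, on which each map $A\mapsto e^{tA}$ is continuous. So $\mathfrak g$ is closed in $\mathcal A$.

*Sums.* By definition, $\mathfrak g$ contains $0$ and is stable under real scalars. Let $A,B\in\mathfrak g$ and put $u_n=e^{A/n}e^{B/n}\in G$. By Lemma 3(a),
$$n(u_n-1)=n(e^{A/n}-1)\,e^{B/n}+n(e^{B/n}-1)\to A+B.$$
Lemma 3(b) gives $e^{A+B}=\lim u_n^n\in G$. Applying this to $tA$ and $tB$ for every real $t$ shows that $A+B\in\mathfrak g$.

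*Brackets.* If $u\in G$ and $B\in\mathfrak g$, then $uBu^*\in\mathfrak g$, because $e^{tuBu^*}=ue^{tB}u^*$. For $A,B\in\mathfrak g$, the closed real subspace $\mathfrak g$ therefore contains the elements
$$n\bigl(e^{A/n}Be^{-A/n}-B\bigr)=\bigl[n(e^{A/n}-1),B\bigr]\,e^{-A/n}.$$
By Lemma 3(a), these converge to $[A,B]$. Hence $[A,B]\in\mathfrak g$.

*Complexification.* By bilinearity, $\mathfrak g_{\mathbb C}$ is a complex Lie subalgebra of $\mathcal A$. For $A,B\in\mathfrak g$ we have $(A+iB)^*=-A+iB$. So $\mathfrak g_{\mathbb C}$ is stable under the involution, and
$$\mathfrak g_{\mathbb C}=\Bigl\{Z\in\mathcal A:\ \tfrac12(Z-Z^*)\in\mathfrak g,\ \ \tfrac1{2i}(Z+Z^*)\in\mathfrak g\Bigr\}.$$
This description shows that $\mathfrak g_{\mathbb C}$ is closed.

Thus $\mathfrak g$ is a closed real Lie subalgebra, and $\mathfrak g_{\mathbb C}$ a closed Lie $*$-subalgebra, of the complete topological $*$-algebra $\mathcal A$. Both inherit completeness and the joint continuity of their operations. $\blacksquare$

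## Appendix. The affiliated operators form a $*$-algebra

This is a version of the classical argument of [8] and [10], included so that the algebra structure is not left to a citation. It uses (F1) and (F2), but none of the results proved above. Here sums and products have their natural domains, and closures are written explicitly.

Call a subspace $D\subset H$ *large* if, for every $\tau$ and every $\varepsilon>0$, there is a projection $p\in M$ with $pH\subset D$ and $\tau(1-p)<\varepsilon$. By (F2), the intersection of two large subspaces is large. A large subspace $D$ is dense: the supremum $q$ of the projections in $M$ with range in $D$ has $\tau(1-q)=0$ for every $\tau$, so $q=1$.

**Step 1.** *If $A\in\mathcal A$ and $D$ is large, then $\{\xi\in\operatorname{dom}A:A\xi\in D\}$ is large.*

Given $\tau$ and $\varepsilon$, choose a projection $q\in M$ with $qH\subset D$ and a spectral projection $p=1_{[0,k]}(|A|)$, both of trace greater than $1-\varepsilon$. Then $y=(1-q)Ap$ lies in $M$, and
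$$\tau(s(y))=\tau(s(y^*))\le\tau(1-q)<\varepsilon.$$
So $p\wedge(1-s(y))$ has trace greater than $1-2\varepsilon$. Its range lies in $\operatorname{dom}A$ and is mapped by $A$ into $qH\subset D$.

**Step 2.** *If $A\in\mathcal A$, every large subspace $D\subset\operatorname{dom}A$ is a core for $A$. Hence two elements of $\mathcal A$ that agree on a large subspace are equal.*

The operator $b=(1+|A|)^{-1}\in M$ maps $H$ onto $\operatorname{dom}A$. This map is continuous for the graph norm, since $Ab$ is bounded. By Step 1, the preimage of $D$ under $b$ is dense in $H$. So $D$ is dense in $\operatorname{dom}A$ for the graph norm.

**Step 3.** *The algebra structure.*

The set $\mathcal A$ is stable under adjoints. By Step 1 and stability under intersections, every expression formed from finitely many elements of $\mathcal A$ by sums and products has a large natural domain.

In particular, for $A,B\in\mathcal A$ the operators $A+B$ and $AB$ are densely defined. So are their adjoints, since
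$$(A+B)^*\supset A^*+B^*,\qquad(AB)^*\supset B^*A^*.\tag{2}$$
Thus $A+B$ and $AB$ are closable. Their closures are invariant under conjugation by $U(M')$, so they lie in $\mathcal A$. Scalar multiples are the special case of products with $\lambda1$.

Each $*$-algebra axiom for these closed operations now equates two elements of $\mathcal A$ that agree on a large subspace. For the algebra axioms, take the intersection of the natural domains of the two sides. For the involution, use (2). By Step 2, all the axioms hold.

Step 2 also shows that the bracket computed in $\mathcal A$ is the closure of $AB-BA$ on its natural domain, which is the bracket used in [1]. $\square$
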